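\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not*}{Notation}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}

\subjclass[2020]{14C15, 14C25, 14F42}
\keywords{Dimension filtration, slice filtration, families of $1$-cycles, Milnor operations}
\title{A remark on the dimension of the slices of a motive}
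\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture on Voevodsky motives predicts that $\underline{\Hom}(\Q(1),-)$ lowers the dimension by one, so that the slices of an $n$-fold have dimension at most $n$.
We prove that its integral form is false over $\C$ for every $n\geq 2$, as are its forms modulo $2$ and $3$.
Over $\C(x_1,x_2,x_3)$ we give counterexamples modulo every odd prime, and show that the dimension of the integral birational motive of an $n$-fold has no bound in terms of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, $R$ a commutative ring, and $\DM(k,R)$ Voevodsky's unbounded category of effective motives.
We write $d_{\leq n}$ for the localizing subcategory generated by the motives of smooth varieties of dimension at most $n$ \cite[Section 3.4]{V1}.
The {\it dimension} $\dim M$ of a motive $M$ is the infimum of the $n$ such that $M\in d_{\leq n}$.
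Put
\[
\Omega M=\underline{\Hom}(R(1)[2],M).
\]
For a smooth projective variety $X$, the motive $\Omega M(X)$ represents families of $1$-cycles on $X$.
It also gives the first step of the slice filtration \cite{HK}: there is an exact triangle
\begin{equation}\label{slice}
(\Omega M)(1)[2]\rightarrow M\rightarrow s_0M\rightarrow (\Omega M)(1)[3],
\end{equation}
and $s_0M(X)$ is the {\it birational motive} of $X$.
A conjecture stated by Ayoub \cite[Conjecture 4.22]{Ay} predicts that, for $R=\Q$,
\begin{equation}\label{conj}
M\in d_{\leq n}\ \Longrightarrow\ \Omega M\in d_{\leq n-1}.
\end{equation}
By \eqref{slice}, this implies that $s_0$ preserves $d_{\leq n}$.
As with the Hodge conjecture, the statement makes sense with integral or finite coefficients, and these are the forms that we decide.

Several things are known.
The implication \eqref{conj} holds for $n\leq 1$ and any $R$, and for $n=2$ and $R=\Q$ it follows from the existence of the Picard scheme.
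Bondarko and Sosnilo \cite{BS} proved it, with arbitrary coefficients, for motives that are Tate twists of effective ones.
In the other direction, Ayoub \cite[Appendix]{H} showed that $\Omega M(X)$ need not be a geometric motive.
His obstruction is a Griffiths group of infinite rank; this is a constant sheaf, so it does not contradict \eqref{conj}.
We know of no earlier counterexample to \eqref{conj} for any ring $R$.

Our first result bounds $\dim \Omega M(X)$ from below by an invariant of an Abelian variety $A$ over $k$.
For a prime $l$, let $d_l(A)$ be the least $N$ for which there are a smooth projective scheme $Y$ of dimension at most $N$, a morphism $f\colon Y\rightarrow A$, and a correspondence $\gamma$ from $A$ to $Y$ such that
\[
\gamma^*f^*\colon H^1(A_{\bar k},\Z/l)\rightarrow H^1(Y_{\bar k},\Z/l)\rightarrow H^1(A_{\bar k},\Z/l)
\]
is bijective.
The cycle $\gamma$ is a version modulo $l$ of a universal $0$-cycle in the sense of Voisin \cite{Vo}.
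The case of curves is the problem of writing $A$ as a direct summand of a product of Jacobians, studied in \cite{BGF}\cite{Vo}\cite{SS}.

\begin{thm}\label{tA}
Let $l$ be a prime.
Assume either that $k=\C$, or that $k=\C(x_1,x_2,x_3)$ and $l$ is odd.
Let $A$ be an Abelian variety of dimension at least $3$ over $k$.
Let $S\subset A^{\vee}$ be a very general complete intersection surface of large degree, and $E$ a very general complex elliptic curve.
Then, for $r\geq 0$, $X=S\times E^r$ and $R\in\{\Z,\Z/l\}$,
\[
\dim \Omega M(X)\geq d_l(A)+r,\qquad \dim\, (\Omega M(X))(1)\geq d_l(A)+r+1.
\]
\end{thm}

It remains to find Abelian varieties with $d_l(A)>1$.
Over $\C$, we deduce their existence from the theorems of Engel, de Gaay Fortman and Schreieder on curve classes \cite{EGS1}\cite{EGS2}.
Over $\C(x_1,x_2,x_3)$, we construct twisted powers of an elliptic curve with $d_l(A)>(l-1)/2$.
This leads to our two main theorems.

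\begin{thm}\label{tB}
For every $n\geq 2$, there is a smooth complex projective $n$-fold $X$ such that:
\begin{enumerate}
\item[(i)] for $R=\Z/2$, $\dim\Omega M(X)\geq n$ and $\dim s_0M(X)\geq n+1$;
\item[(ii)] for $R=\Z$ or $\Z/3$, $\dim\Omega M(X)\geq n+1$ and $\dim s_0M(X)\geq n+2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{tC}
For every $n\geq 2$ and every odd prime $l$, there is a smooth projective $n$-fold $X$ over $\C(x_1,x_2,x_3)$ such that, for $R=\Z$ or $\Z/l$,
\[
\dim \Omega M(X)\geq n+\frac{l-3}{2},\qquad \dim s_0M(X)\geq n+\frac{l-1}{2}.
\]
\end{thm}

\begin{cor}\label{c}
Let $R=\Z$.
Over $\C$, the implication \eqref{conj} holds if and only if $n\leq 1$.
Over $\C(x_1,x_2,x_3)$, there is no $N$ such that $\Omega$ or $s_0$ maps $d_{\leq 2}$ into $d_{\leq N}$.
\end{cor}

\begin{rem}
Our obstructions are torsion, and they do not bear on the conjecture for $R=\Q$.
Over $\C$ we show that $\Omega$ can raise the dimension, but not that it can raise it arbitrarily.
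\end{rem}

In Section 2, we turn a bound on the dimension of $\Omega M(X)$ into a statement about families of $1$-cycles.
In Section 3, we degenerate $E$ and prove Theorem \ref{tA}.
Section 4 treats very general Abelian $6$-folds and gives Theorem \ref{tB}.
Section 5 uses Milnor operations to prove Theorem \ref{tC}, and is independent of \cite{EGS1}\cite{EGS2}.

\begin{not*}
Smooth projective schemes may have components of different dimensions.
For smooth projective $B$ and $Y$ with $B$ connected, $\Corr(B,Y)=CH_{\dim B}(B\times Y)$.
We use the following facts from \cite{V1}\cite{V2}.
Effective Chow motives embed fully faithfully in $\DM(k,R)$ as compact objects, and
\begin{equation}\label{neg}
\Hom(Q,Q'[i])=0\quad (i>0)
\end{equation}
for any two of them.
The Tate twist is fully faithful.
By resolution of singularities and the Gysin triangle, $d_{\leq n}$ is generated by smooth projective varieties of dimension at most $n$.
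\end{not*}

\section{Families of $1$-cycles and the dimension filtration}

The first lemma is a standard argument from Bondarko's theory of weight structures \cite{Bo}.

\begin{lem}\label{cell}
Let $\cC$ be a set of motives of smooth projective varieties, and $M$ an object of the localizing subcategory that it generates.
Assume that $\Hom(C[i],M)=0$ for $C\in\cC$ and $i<0$.
Let $Q$ be an effective Chow motive, and let $T=R$ or $R(1)[2]$.
Then $\Hom(Q[i],M\otimes T)=0$ for $i<0$, and every morphism $Q\rightarrow M\otimes T$ factors through $P\otimes T$ for a finite sum $P$ of objects of $\cC$.
\end{lem}

\begin{proof}
Put $M_0=M$, and choose inductively exact triangles
\[
P_j[j]\rightarrow M_j\rightarrow M_{j+1}\rightarrow P_j[j+1],
\]
where $P_j$ is a direct sum of objects of $\cC$ and every morphism $C[j]\rightarrow M_j$ with $C\in \cC$ factors through $P_j[j]$.
By \eqref{neg} and induction, $\Hom(C[i],M_j)=0$ for $i<j$.
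The homotopy colimit of the $M_j$ therefore receives no non-zero morphism from any $C[i]$.
It lies in the localizing subcategory generated by $\cC$, so it is zero.
As $Q$ is compact,
\[
\varinjlim_j\Hom(Q[i],M_j\otimes T)=0.
\]
By \eqref{neg}, the transition map from step $j$ to step $j+1$ is injective when $j>i$.
For $i<0$, this gives the vanishing.
For $i=0$, it shows that a morphism $Q\rightarrow M\otimes T$ dies in $M_1\otimes T$.
Such a morphism factors through $P_0\otimes T$, hence through a finite subsum.
\end{proof}

\begin{lem}\label{family}
Let $X$ be a smooth projective $n$-fold with $(\Omega M(X))(1)\in d_{\leq N+1}$.
Let $B$ be a smooth projective variety and $z\in CH^{n-1}(B\times X)\otimes R$.
Then
\[
z=w\circ\gamma,\qquad \gamma\in\Corr(B,Y)\otimes R,\quad w\in CH^{n-1}(Y\times X)\otimes R,
\]
for some smooth projective scheme $Y$ of dimension at most $N$.
\end{lem}

\begin{proof}
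Put $M=\Omega M(X)$.
For every smooth projective $B$, adjunction gives
\[
\Hom(M(B)[i],M)=\Hom(M(B)(1)[2],M(X)[-i]).
\]
This group is zero for $i<0$ and equals $CH^{n-1}(B\times X)\otimes R$ for $i=0$.
Apply Lemma \ref{cell} to $M$, with $\cC$ the set of all smooth projective varieties and $T=R(1)[2]$.
It shows that $M(1)[2]$ also satisfies the vanishing hypothesis of that lemma.
We may thus apply the lemma to $M(1)[2]$, with $\cC$ the varieties of dimension at most $N+1$ and $T=R$.
Together, the two applications factor $z(1)[2]$ as
\[
M(B)(1)[2]\rightarrow M(Y')\xrightarrow{\ \alpha\ } M(Z)(1)[2]\rightarrow M(1)[2],
\]
where $Y'$ and $Z$ are smooth projective and $\dim Y'\leq N+1$.

On a component $Y'_0$ of $Y'$, the morphism $\alpha$ is a cycle $\sum a_iW_i$ on $Y'_0\times Z$ of dimension $\dim Y'_0-1\leq N$.
If $\widetilde W_i$ is a resolution of $W_i$, the morphism defined by $W_i$ is the composite
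\[
M(Y'_0)\rightarrow M(\widetilde W_i)(1)[2]\rightarrow M(Z)(1)[2],
\]
whose first arrow is the transpose of the graph of $\widetilde W_i\rightarrow Y'_0$.
Hence $z(1)[2]$ factors through $M(Y)(1)[2]$, where $Y$ is the disjoint union of all the $\widetilde W_i$.
We conclude by cancelling the twist.
\end{proof}

\section{Products with a very general elliptic curve}

In this section, $k$, $l$ and $A$ are as in Theorem \ref{tA}.
We first make the choice of $S$ and $E$ precise.
By the Lefschetz theorem and the Noether-Lefschetz theorem (see \cite{RS}), a very general complete intersection surface $S\subset A^\vee$ of sufficiently ample divisors satisfies
\[
\Pic(A^\vee_{\bar k})\cong\Pic(S_{\bar k}).
\]
As $k$ is uncountable, such an $S$ exists over $k$.
Its Picard scheme is that of $A^\vee$, with identity component $A$.
Let $\cP\in \Pic(A\times S)$ be the restriction of the Poincar\'e bundle.
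Choose a countable algebraically closed subfield $k_0\subset\C$ such that $A$, $S$ and $\cP$ are defined over $k_0$, respectively over $k_0(x_1,x_2,x_3)$.
We take any complex elliptic curve $E$ with $j(E)\notin k_0$.

We remove the factors $E$ by degenerating them and taking residues.
This technique is Gabber's \cite[Appendix]{CT1}; see \cite{CT2} for its use with algebraic cycles, and \cite{Sch} for Schoen's closely related injectivity theorem.
The additional point here is to keep track of fields of definition.

For a finitely generated field $F$ over $k$, consider the motivic cohomology groups
\[
\cM_i(F)=H^{i+2}(S_F,\Z/l(i+1)),\qquad \cM_0(F)=\Pic(S_F)/l.
\]
They form a cycle module over $k$ in the sense of Rost \cite{R}, by \cite{D}.
Let $\cM_i(F)^{\leq N}$ be the subgroup generated by the elements
\begin{equation}\label{gen}
\cores_{L/F}(\res_{L/L_0}x),\qquad x\in \cM_i(L_0),
\end{equation}
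where $L/F$ is finite and $k\subset L_0\subset L$ has transcendence degree at most $N$ over $k$.

\begin{lem}\label{residue}
Let $v$ be a divisorial valuation of $F$ over $k$.
Then the residue map $\partial_v$ sends $\cM_i(F)^{\leq N}$ into $\cM_{i-1}(\kappa(v))^{\leq N-1}$.
\end{lem}

\begin{proof}
We use the rules of \cite[Definition 1.1]{R}.
By R3b, the residue of \eqref{gen} is
\[
\sum_{v'\mid v}\cores_{\kappa(v')/\kappa(v)}\partial_{v'}(\res_{L/L_0}x).
\]
If $v'$ is trivial on $L_0$, its term vanishes by R3c.
Otherwise $v'$ restricts to a multiple of a divisorial valuation $v_0$ of $L_0$, and $\kappa(v_0)$ has transcendence degree at most $N-1$.
By R3a, $\partial_{v'}(\res_{L/L_0}x)$ is then a multiple of $\res_{\kappa(v')/\kappa(v_0)}\partial_{v_0}x$.
\end{proof}

\begin{lem}\label{surface}
If the restriction of $\cP$ to $S_{k(A)}$ lies in $\cM_0(k(A))^{\leq N}$, then $d_l(A)\leq N$.
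\end{lem}

\begin{proof}
Write this restriction as a sum of elements \eqref{gen}, with $F=k(A)$.
For each of them, take a smooth projective model $Y_0$ of $L_0$ and extend $x$ to a line bundle on $Y_0\times S$.
The inclusion $L_0\subset L$ defines an $L$-point of $(Y_0)_F$, hence a $0$-cycle, whose closure lies in $\Corr(A,Y_0)$.
Taking the disjoint union, we obtain $Y$ of dimension at most $N$, $w\in\Pic(Y\times S)$ and $\gamma\in\Corr(A,Y)$ such that
\begin{equation}\label{pic}
\cP\equiv w\circ\gamma \quad\text{modulo } l\Pic(A\times S)+\mathrm{pr}_A^*\Pic(A).
\end{equation}

There is a $k$-morphism $\rho\colon \Pic_{S/k}\rightarrow A$ which on each geometric component is, up to translations, multiplication by a fixed integer $c$ prime to $l$.
If $k=\C$, we translate each component to $A$, and $c=1$.
If $l$ is odd, we use $\Pic_{S/k}=\Pic_{A^\vee/k}$ and put $\rho(\mathcal{L})=\mathcal{L}\otimes[-1]^*\mathcal{L}^{-1}$, so that $c=2$.
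Let $f\colon Y\rightarrow A$ be the composite of $\rho$ with the morphism that classifies $w$.

The group $H^1(S_{\bar k},\Z/l)=H^1(A^\vee_{\bar k},\Z/l)$ is dual to $H^1(A_{\bar k},\Z/l)$ through $c_1(\cP)$.
Under this duality, the K\"unneth component of $c_1(w)$ in $H^1\otimes H^1$ is the map $c^{-1}f^*$.
Comparing these components in \eqref{pic}, we get $\gamma^*f^*=c$ on $H^1(A_{\bar k},\Z/l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
A Tate twist raises the dimension by at most one, so it suffices to prove the second inequality.
We assume that $(\Omega M(X))(1)\in d_{\leq N+r+1}$ with $N\geq 0$, and show that $d_l(A)\leq N$.

Put $B=A\times E^r$ and $z=\cP\times\Delta_{E^r}\in CH^{r+1}(B\times X)$.
By Lemma \ref{family},
\begin{equation}\label{fact}
z=w\circ\gamma\quad\text{in } CH^{r+1}(B\times X)/l,
\end{equation}
where $\gamma\in\Corr(B,Y)$, $w\in CH^{r+1}(Y\times X)$ and $\dim Y\leq N+r$.

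Choose an embedding of $\C$ into an algebraic closure of $\C(t)$ that is the identity on $k_0$ and sends $j(E)$ to $t$.
Extend scalars in \eqref{fact} along it.
We obtain the same identity over $K=k(\Gamma)$, where $\Gamma$ is a smooth projective complex curve.
Now $A$, $S$ and $\cP$ are the base changes of the original objects from $k$ to $K$, while $E$ is defined over $\C(\Gamma)$ and has non-constant $j$-invariant.

After replacing $\Gamma$ by a finite cover, we may assume that $E[l]$ is rational and that $E$ is a Tate curve $\G_m/q^{l\Z}$ over the completion at some point $o\in\Gamma$.
Let $s$ be a uniformizer at $o$.
The isogeny
\[
\G_m/q^{\Z}\rightarrow\G_m/q^{l\Z},\qquad u\mapsto u^l,
\]
is dual to the quotient of $E$ by a subgroup of order $l$, so it is defined over $\C(\Gamma)$.
It gives a class
\[
e\in H^1_{\text{\'et}}(E,\mu_l)=H^1(E,\Z/l(1)).
\]
At the generic point of $E$, the class $e$ is represented by a function $h$.
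We may choose $h$ to be a unit along the identity component $\G_m$ of the special fiber of the N\'eron model at $o$, restricting there to the coordinate $u$.

For a finitely generated field $F\supset K$, define
\[
\lambda\colon CH^{r+1}(X_F)/l\rightarrow\cM_{r+1}(F),\qquad
\lambda(\xi)=\{s\}\cdot \mathrm{pr}_{S*}(\xi\cup e_1\cup\cdots\cup e_r),
\]
where $e_i$ is the pull-back of $e$ from the $i$-th factor.
The map $\lambda$ commutes with restriction, and with corestriction by the projection formula.

Take $F=K(B)$.
The $1$-cycle $z_F$ is the product of $\cP$ with the generic point of $E^r$, so that
\[
\lambda(z_F)=\pm\{s,h_1,\ldots,h_r\}\cdot\cP.
\]
On the other hand, write $\gamma_F=\sum n_y y$, with $y$ closed points of $Y_F$.
Then \eqref{fact} gives $z_F=\sum n_y\cores_{F(y)/F}(w_y)$, where $w_y$ is the pull-back of $w$ to $X_{F(y)}$.
The class $w_y$ comes from the residue field of the image of $y$ in $Y$.
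That field contains $K$ and has transcendence degree at most $N+r+1$ over $k$.
Hence
\[
\{s,h_1,\ldots,h_r\}\cdot\cP\in\cM_{r+1}(F)^{\leq N+r+1}.
\]

The component $A\times\G_m^r$ of the special fiber at $o$ defines a divisorial valuation of $F$ over $k$.
It has uniformizer $s$ and residue field $k(A)(u_1,\ldots,u_r)$, and the residue of our class is $\pm\{u_1,\ldots,u_r\}\cdot\cP$.
We then take the residues at $u_1=0,\ldots,u_r=0$ in turn, and arrive at $\pm\cP$.
Applying Lemma \ref{residue} to each of these $r+1$ residues gives $\cP\in\cM_0(k(A))^{\leq N}$.
By Lemma \ref{surface}, $d_l(A)\leq N$.
\end{proof}

\section{Very general Abelian $6$-folds}

Let $(A,\theta)$ be a very general principally polarized complex Abelian variety of dimension $g=6$.
We use two results.
\begin{enumerate}
\item[(a)] If $m\,\theta^{5}/5!$ is the class of an algebraic $1$-cycle, then $m$ is divisible by $2$ \cite{EGS1} and by $3$ \cite{EGS2}.
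\item[(b)] The integral Hodge conjecture for $1$-cycles holds on every product of Jacobians of smooth complex projective curves \cite{BGF}.
\end{enumerate}
The next lemma follows the argument of \cite{BGF}\cite{Vo}.

\begin{lem}\label{curve}
Suppose that multiplication by $m$ on $H^1(A,\Z)$ factors, as a morphism of Hodge structures, through $H^1(C,\Z)$ for a smooth projective curve $C$, not necessarily connected.
Then $6$ divides $m$.
\end{lem}

\begin{proof}
The factorization comes from homomorphisms $A\rightarrow J(C)\rightarrow A$ with composite $[m]$.
The push-forward of $\theta^5/5!$ to $J(C)$ is algebraic by (b).
Pushing it back shows that $m^2\theta^5/5!$ is algebraic, and (a) applies.
\end{proof}

\begin{lem}\label{fourier}
No cycle $Z\in CH^g(A\times A)$ acts on $H^*(A,\Z/3)$ as the K\"unneth projector onto $H^1(A,\Z/3)$.
\end{lem}

\begin{proof}
Suppose that $Z$ does.
Choose $\xi_0\in K_0(A\times A)$ with $\ch(\xi_0)=[Z]$ up to terms of higher degree.
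Let $\xi\in K_0(A\times A^\vee)$ be its Fourier-Mukai transform in the second variable.
On cohomology, this transform is given by isomorphisms $H^b(A,\Z)\cong H^{2g-b}(A^\vee,\Z)$.
By Riemann-Roch,
\[
\ch(\xi)\in\sum_a y_a+\bigoplus_{a>b}H^a(A,\Q)\otimes H^b(A^\vee,\Q),
\]
where $y_a\in H^a(A,\Z)\otimes H^a(A^\vee,\Z)$ is the transform of a K\"unneth component of $[Z]$.
Modulo $3$, we have $y_a\equiv 0$ for $a\neq 1$, and $y_1\equiv\pm p$, where $p$ is the first Chern class of the Poincar\'e bundle.

The classes of bidegree $(a,b)$ with $a>b$ form an ideal in the algebra of classes with $a\geq b$.
So the part of the total Chern class $c(\xi)$ with $a=b$ is
\[
\exp\Bigl(\sum_{a\geq 1}(-1)^{a-1}(a-1)!\,y_a\Bigr).
\]
On a torus, integral classes of positive even degree have integral divided powers.
Hence $\exp(3y)\equiv 1$ modulo $3$ for any such class $y$, and the displayed class is congruent to $\exp(\pm p)$.
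In particular, the component of $c_{2g-1}(\xi)$ of bidegree $(2g-1,2g-1)$ is congruent to $\pm p^{2g-1}/(2g-1)!$.
The latter class defines a perfect pairing between $H^1(A,\Z)$ and $H^1(A^\vee,\Z)$.

Write the $1$-cycle $c_{2g-1}(\xi)$ as $\sum n_i(f_i,f'_i)_*[C_i]$, for smooth projective curves $C_i$ mapping to $A\times A^\vee$.
We have shown that the composite
\[
H^1(A,\Z)\xrightarrow{(f_i^*)}\bigoplus_i H^1(C_i,\Z)\xrightarrow{\sum n_if'_{i*}}H^{2g-1}(A^\vee,\Z(g-1))\cong H^1(A,\Z)
\]
is bijective modulo $3$.
Since $\End(A)=\Z$, this contradicts Lemma \ref{curve}.
\end{proof}

\begin{prop}\label{six}
We have $d_2(A)\geq 2$ and $d_3(A)\geq 3$.
\end{prop}

\begin{proof}
The first inequality follows from Lemma \ref{curve}.
For the second, suppose that $Y$, $f$, $\gamma$ are as in the definition of $d_3(A)$, with $\dim Y\leq 2$.
Then $T=\gamma^*f^*$ is an endomorphism of each Hodge structure $H^j(A,\Z)$.
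It is zero for $j>4$, and for $j=1$ it is multiplication by an integer $m$ prime to $3$.

The Hodge structure $H^3(A,\Q)$ is the sum of $\theta\cup H^1(A,\Q)$ and the primitive part.
The primitive part is irreducible and has non-zero classes of type $(3,0)$, whereas $H^3(Y)$ has none.
So $T$ kills the primitive part, and acts on $\theta\cup H^1(A,\Q)$ by an integer $c$.

Suppose that $3\nmid c$.
On the $2$-dimensional components of $Y$, write $f^*\theta$ as a difference of classes of smooth curves, and let $C$ be the disjoint union of these curves.
The map
\[
x\mapsto T(\theta\cup x)=c\,\theta\cup x
\]
factors as $H^1(A,\Z)\rightarrow H^1(C,\Z)\rightarrow H^3(A,\Z(1))$.
The image of the second arrow has Hodge level at most one, so it lies in $\theta\cup H^1(A,\Q)$.
It even lies in $\theta\cup H^1(A,\Z)$, because cup product with $\theta$ is injective on $H^1$ modulo every prime.
Thus multiplication by $c$ factors through $H^1(C,\Z)$, contrary to Lemma \ref{curve}.

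Therefore $3\mid c$.
Then $T^2=cT$ vanishes on $H^3(A,\Z/3)$, while $T^2=m^2$ is the identity on $H^1(A,\Z/3)$.
It follows that $2T^2(1-[-1]^*)$ is the K\"unneth projector onto $H^1(A,\Z/3)$.
It is induced by a cycle, contrary to Lemma \ref{fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Take $X=S\times E^{n-2}$ for this $A$.
Theorem \ref{tA} and Proposition \ref{six} give the bounds for $\Omega M(X)$, and bounds larger by one for $(\Omega M(X))(1)$.
The latter exceed $n$, and $M(X)\in d_{\leq n}$.
By \eqref{slice}, they hold for $s_0M(X)$ as well.
\end{proof}

\begin{rem}
Part (i), and with it the failure of \eqref{conj} for $R=\Z$, needs only the divisibility by $2$ in (a).
\end{rem}

\section{Milnor operations and twisted powers of an elliptic curve}

Let $l$ be an odd prime and $G=(\Z/l)^3$.
The algebra $H^*(G,\Z/l)$ is the tensor product of the exterior algebra on classes $a_1,a_2,a_3$ of degree $1$ and the polynomial algebra on their Bocksteins $b_1,b_2,b_3$.
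The Milnor operations $Q_j$ are graded derivations with $Q_ja_i=b_i^{l^j}$ and $Q_jb_i=0$.
Put
\[
\zeta=Q_0(a_1a_2a_3),\qquad \delta=Q_2Q_1\zeta=\pm\det\bigl(b_i^{l^j}\bigr)_{1\leq i\leq 3,\ 0\leq j\leq 2}.
\]
The class $\zeta$ has degree $4$, is nilpotent, and lifts to $H^4(G,\Z)$.
The class $\delta$ is not nilpotent.

We use a module whose cohomology has an annihilator that is not stable under Steenrod operations.
This is the idea of Carlsson's counterexample to Steenrod's problem on equivariant Moore spaces \cite{Cs}; see also \cite{BH}.

\begin{lem}\label{lattice}
There is a $\Z[G]$-lattice $L$ of rank at least $3$ such that $H^*(G,L/l)$ is annihilated by $\zeta$ but not by $\delta$.
\end{lem}

\begin{proof}
Let $L'$ be the fourth syzygy in a resolution of $\Z$ by finitely generated free $\Z[G]$-modules.
An integral lift of $\zeta$ is represented by a homomorphism $L'\rightarrow\Z$.
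Adding the augmentation, we define $L$ by the exact sequence
\[
0\rightarrow L\rightarrow L'\oplus\Z[G]\rightarrow\Z\rightarrow 0.
\]
Its rank is at least $l^3-1$.
The sequence remains exact modulo $l$, and up to projective summands $L/l$ is Carlson's module $L_\zeta$.
For $l$ odd and $\zeta$ of even degree, $\zeta$ annihilates $\Ext^*(L_\zeta,L_\zeta)$ \cite{Cn} (see also \cite[Section 5.9]{Be}).
Hence $\zeta$ annihilates $H^*(G,L/l)$.

For $i>4$, the kernel of the connecting map $\partial\colon H^i(G,\Z/l)\rightarrow H^{i+1}(G,L/l)$ is $\zeta\cdot H^{i-4}(G,\Z/l)$, which consists of nilpotent elements.
Thus $\delta\cdot\partial(1)=\partial(\delta)\neq 0$.
\end{proof}

Fix a complex elliptic curve $E_0$, and let $A_0=\Hom(L,E_0)$.
This is a power of $E_0$, say of dimension $g$, with an action of $G$, and $H^1(A_0,\Z/l)=(L/l)^{\oplus 2}$.
Let $k=\C(x_1,x_2,x_3)$ and $k'=k(x_1^{1/l},x_2^{1/l},x_3^{1/l})$.
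We identify the Galois group of $k'/k$ with $G$, and let $A$ be the corresponding twist of $(A_0)_k$.

\begin{prop}\label{twist}
No cycle $Z\in CH^g(A\times A)$ acts on $H^*(A_{\bar k},\Z/l)$ as the K\"unneth projector onto $H^1$.
Consequently $d_l(A)\geq (l+1)/2$.
\end{prop}

\begin{proof}
Suppose that $Z$ is such a cycle.
The field $k'$ is the function field of a faithful representation $\C^3$ of $G$.
By homotopy invariance and localization for equivariant Chow groups \cite{EG}, the map
\[
CH^g_G(A_0\times A_0)=CH^g_G(A_0\times A_0\times\C^3)\rightarrow CH^g(A\times A)
\]
is surjective.
Let $\widetilde Z$ be a lift of $Z$.
Its underlying non-equivariant class agrees with $Z$ over $k'$, so it acts on $H^*(A_0,\Z/l)$ as the projector onto $H^1$.

By Poincar\'e duality, the equivariant cohomology class of $\widetilde Z$ is an endomorphism $\varphi$ of $R\Gamma(A_0,\Z/l)$ in the bounded derived category of finite $(\Z/l)[G]$-modules.
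Endomorphism rings in this category are finite, so some positive power $\varepsilon$ of $\varphi$ is idempotent.
The image of $\varepsilon$ has cohomology only in degree $1$, and is therefore $H^1(A_0,\Z/l)[-1]$.
Hence, as modules over $H^*(G,\Z/l)$,
\[
H:=\varepsilon H^*_G(A_0,\Z/l)\cong H^{*-1}(G,L/l)^{\oplus 2}.
\]

On equivariant cohomology, $\varphi(x)=\mathrm{pr}_{1*}(\mathrm{pr}_2^*x\cup[\widetilde Z])$.
The derivations $Q_j$ kill cycle classes and commute with proper push-forward between complex manifolds, because they kill Thom classes of complex vector bundles \cite{AH}\cite{T}.
We apply this to the smooth varieties that approximate the Borel constructions.
It follows that $Q_j$ commutes with $\varphi$, so $H$ is stable under $Q_j$.
If a class $\alpha\in H^*(G,\Z/l)$ annihilates $H$, the identity
\[
0=Q_j(\alpha x)=Q_j(\alpha)\,x\pm\alpha\, Q_j(x)\qquad (x\in H)
\]
shows that $Q_j\alpha$ annihilates $H$ too.
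By Lemma \ref{lattice}, $\zeta$ annihilates $H$ and $\delta=Q_2Q_1\zeta$ does not.
This contradiction proves the first statement.

Now suppose that $Y$, $f$, $\gamma$ are as in the definition of $d_l(A)$, with $\dim Y\leq(l-1)/2$.
Some positive power $T$ of $\gamma^*f^*$ is the identity on $H^1(A_{\bar k},\Z/l)$, and $T$ vanishes on $H^j$ for $j\geq l$.
Let $m$ be a primitive root modulo $l$.
The map $[m]^*$ acts on $H^j$ by $m^j$, and for $0\leq j\leq l-1$ we have $m^j\equiv m$ only if $j=1$.
Therefore
\[
T\circ\bigl(1-([m]^*-m)^{l-1}\bigr)
\]
is the K\"unneth projector onto $H^1$.
It is induced by a cycle over $k$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Take $X=S\times E^{n-2}$ for the Abelian variety of Proposition \ref{twist}.
By Theorem \ref{tA}, $\dim\Omega M(X)\geq n+(l-3)/2$ and $\dim\,(\Omega M(X))(1)\geq n+(l-1)/2$.
The second bound exceeds $n$, so by \eqref{slice} it also holds for $s_0M(X)$.
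\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
The functor $\Omega$ commutes with direct sums.
Over $\C$, it kills the motive of a point and sends the motive of a connected smooth projective curve to $\Z$.
So \eqref{conj} holds for $n\leq 1$, and it fails for $n\geq 2$ by Theorem \ref{tB}.
For the second statement, take $n=2$ and let $l$ grow in Theorem \ref{tC}.
\end{proof}

The obstruction of this section disappears over $k'$.
By Theorem \ref{tA}, a positive answer to the following question would give the second statement of Corollary \ref{c} over $\C$.

\begin{q}
Is $d_l(A)$ unbounded as $l$ ranges over the primes and $A$ over the complex Abelian varieties?
\end{q}

\begin{thebibliography}{99}
\bibitem{AH} Atiyah, M. F., Hirzebruch, F.: {\it Analytic cycles on complex manifolds}, Topology {\bf 1} (1962), 25--45.
\bibitem{Ay} Ayoub, J.: {\it Motives and algebraic cycles: a selection of conjectures and open questions}, in {\it Hodge theory and $L^2$-analysis}, Adv. Lect. Math. 39, Int. Press, 2017.
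\bibitem{BGF} Beckmann, T., de Gaay Fortman, O.: {\it Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compos. Math. {\bf 159} (2023), 1188--1213.
\bibitem{Be} Benson, D. J.: {\it Representations and cohomology II}, Cambridge Stud. Adv. Math. 31, Cambridge University Press, 1991.
\bibitem{BH} Benson, D. J., Habegger, N.: {\it Varieties for modules and a problem of Steenrod}, J. Pure Appl. Algebra {\bf 44} (1987), 13--34.
\bibitem{Bo} Bondarko, M. V.: {\it Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory {\bf 6} (2010), 387--504.
\bibitem{BS} Bondarko, M. V., Sosnilo, V. A.: {\it Intersecting the dimension filtration with the slice one for (relative) motivic categories}, Homology Homotopy Appl. {\bf 20} (2018).
\bibitem{Cn} Carlson, J. F.: {\it Products and projective resolutions}, in {\it The Arcata Conference on Representations of Finite Groups}, Proc. Sympos. Pure Math. 47, Part 1, Amer. Math. Soc., 1987.
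\bibitem{Cs} Carlsson, G.: {\it A counterexample to a conjecture of Steenrod}, Invent. Math. {\bf 64} (1981), 171--174.
\bibitem{CT1} Colliot-Th\'el\`ene, J.-L.: {\it Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O. Gabber, Enseign. Math. {\bf 48} (2002), 127--146.
\bibitem{CT2} Colliot-Th\'el\`ene, J.-L.: {\it Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, Manuscripta Math. {\bf 160} (2019), 561--565.
\bibitem{D} D\'eglise, F.: {\it Modules homotopiques}, Doc. Math. {\bf 16} (2011), 411--455.
\bibitem{EG} Edidin, D., Graham, W.: {\it Equivariant intersection theory}, Invent. Math. {\bf 131} (1998), 595--634.
\bibitem{EGS1} Engel, P., de Gaay Fortman, O., Schreieder, S.: {\it Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.
\bibitem{EGS2} Engel, P., de Gaay Fortman, O., Schreieder, S.: {\it Optimality of the Prym-Tyurin construction for $\mathcal{A}_6$}, preprint (2025).
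\bibitem{H} Huber, A.: {\it Slice filtration on motives and the Hodge conjecture}, with an appendix by J. Ayoub, Math. Nachr. {\bf 281} (2008), 1764--1776.
\bibitem{HK} Huber, A., Kahn, B.: {\it The slice filtration and mixed Tate motives}, Compos. Math. {\bf 142} (2006), 907--936.
\bibitem{RS} Ravindra, G. V., Srinivas, V.: {\it The Noether-Lefschetz theorem for the divisor class group}, J. Algebra {\bf 322} (2009), 3373--3391.
\bibitem{R} Rost, M.: {\it Chow groups with coefficients}, Doc. Math. {\bf 1} (1996), 319--393.
\bibitem{SS} Scavia, F., Suzuki, F.: {\it On direct summands of products of Jacobians over arbitrary fields}, preprint (2025).
\bibitem{Sch} Schoen, C.: {\it On certain exterior product maps of Chow groups}, Math. Res. Lett. {\bf 7} (2000), 177--194.
\bibitem{T} Totaro, B.: {\it Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. {\bf 10} (1997), 467--493.
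\bibitem{V1} Voevodsky, V.: {\it Triangulated categories of motives over a field}, in {\it Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, Princeton University Press, 2000, 188--238.
\bibitem{V2} Voevodsky, V.: {\it Cancellation theorem}, Doc. Math., Extra volume for A. Suslin (2010), 671--685.
\bibitem{Vo} Voisin, C.: {\it Cycle classes on abelian varieties and the geometry of the Abel-Jacobi map}, Pure Appl. Math. Q. {\bf 20} (2024).
\end{thebibliography}

\end{document}
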